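\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Cy}{{\rm Cy}}

\begin{document}

\title{Symmetry Preserving Removal for Infinite Families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every hypergraph has one small, automorphism invariant set of edges which serves as a removal set for all hypergraphs $F$ of bounded degree, with a threshold that is only exponential in the size of $F$. Vertex colorings are also allowed. This extends Szegedy's symmetry preserving removal lemma to infinite families of bounded degree and to properties such as $r$-colorability. For arbitrary infinite families we show that the lemma is true for Cayley graphs of Abelian groups and false for Cayley graphs in general.
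\end{abstract}

\section{Introduction}

Fix integers $k\geq 2$ and $\ell\geq 1$; all constants may depend on them. A {\bf hypergraph} $G$ on a finite set $V(G)$ is a set of edges, each being a $k$-tuple of distinct vertices with a label from $\{1,\dots,\ell\}$. For $\ell=1$ these are the directed $k$-uniform hypergraphs, and undirected ones are included by listing all orderings of each edge. The {\bf degree} of a vertex is the number of edges containing it. A {\bf homomorphism} is a vertex map taking edges to edges of the same label, and $\Aut(G)$ consists of the bijective homomorphisms from $G$ to itself. The {\bf density} $t(F,G)$ is the proportion of homomorphisms among all maps $V(F)\to V(G)$. We always assume that $F$ has no isolated vertices. We call $G$ {\bf $\cF$-free} if $t(F,G)=0$ for all $F\in\cF$. An {\bf $r$-coloring} is any map from the vertices to $\{1,\dots,r\}$. Homomorphisms of colored hypergraphs must preserve colors.

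From the hypergraph removal lemma (\cite{Gow},\cite{NRS},\cite{RSk},\cite{Tao}) Szegedy \cite{Sz} deduced the following.

\begin{theorem}[Symmetry Preserving Removal Lemma]\label{old}
Given $F$ and $\epsilon>0$ there is $\delta>0$ such that any $G$ with $t(F,G)\leq\delta$ can be made $F$-free by deleting an $\Aut(G)$ invariant set of at most $\epsilon|V(G)|^k$ edges.
\end{theorem}

His proof averages a removal set over the group, which multiplies its size by up to $|F|$. The argument was extended to compact groups by Candela, Szegedy and Vena \cite{CSV}, and to arbitrary group actions by Klyachko and Luneva \cite{KL}, who showed that the factor $|F|$ cannot be lowered in general (see also \cite{KT}). Thus it only handles forbidden hypergraphs of bounded size. Without the invariance requirement, removal is known for every infinite family (\cite{AS},\cite{RS},\cite{AT}). Arithmetic versions for infinite families are known in vector spaces over a fixed finite field (\cite{BGS},\cite{FTZ},\cite{TZ}). Our main result holds for all groups and has no restriction on the size of $F$.

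\begin{theorem}[Uniform Symmetry Preserving Removal Lemma]\label{main}
For all $\Delta,r\in\mathbb{N}$ and $\epsilon>0$ there is $\delta>0$ such that every hypergraph $G$ has an $\Aut(G)$ invariant subset $S$ with $|S|\leq\epsilon|V(G)|^k$ and the following property. For every $r$-coloring $c$ of $V(G)$ there is an $r$-coloring $c'$ such that
$$t(F,(G\setminus S,c'))>0\quad\Longrightarrow\quad t(F,(G_0,c))\geq\delta^{|F|}$$
for every $r$-colored $F$ with degrees at most $\Delta$ and every $G_0\subseteq G$ with $|G\setminus G_0|\leq\delta|V(G)|^k$.
\end{theorem}

The case $r=1$, $G_0=G$ contains Theorem \ref{old}, with one set $S$ for all $F$ of degree at most $\Delta$. Matchings show that the exponential dependence on $|F|$ is best possible.

If $\cF$ is a family of $r$-colored hypergraphs, call $G$ {\bf $\cF$-colorable} if $(G,c)$ is $\cF$-free for some $c$. For $r=1$ this just means $\cF$-free. Other examples are having chromatic number at most $r$, having a homomorphism to a given hypergraph, and having a vertex partition into $r$ triangle-free parts.

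\begin{corollary}\label{cor}
Let $\cF$ be any family of $r$-colored hypergraphs with degrees at most $\Delta$, and let $\epsilon,\delta$ be as in Theorem \ref{main}. If $G$ can be made $\cF$-colorable by deleting at most $\delta|V(G)|^k$ edges, then this can be done by deleting an $\Aut(G)$ invariant set of at most $\epsilon|V(G)|^k$ edges.
\end{corollary}

\begin{proof}
If $(G_0,c)$ is $\cF$-free then so is $(G\setminus S,c')$.
\end{proof}

\noindent{\bf Example 1.} Let $\Gamma$ be a finite group and $1\notin S\subseteq\Gamma$. The Cayley graph $\Cy(\Gamma,S)$ has the edges $(y,x)$ with $yx^{-1}\in S$. Its subgraphs invariant under right translations are the graphs $\Cy(\Gamma,S')$ with $S'\subseteq S$. Let $\cF$ consist of the $r$ monochromatic edges. By Corollary \ref{cor}, if some $r$-coloring leaves only $o(|\Gamma|^2)$ edges monochromatic, then deleting $o(|\Gamma|)$ elements of $S$ brings the chromatic number down to at most $r$.

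\bigskip

One would most like to have Corollary \ref{cor} with no assumption on the degrees. This is false, already for $r=1$.

\begin{theorem}[Failure for Unbounded Degrees]\label{counter}
There are a family $\cF$ of undirected graphs, a number $\epsilon>0$ and undirected Cayley graphs $G_n$ such that $G_n$ can be made $\cF$-free by deleting $o(|V(G_n)|^2)$ edges, but not by deleting a translation invariant set of at most $\epsilon|V(G_n)|^2$ edges.
\end{theorem}

The groups in such an example cannot be Abelian.

\begin{theorem}[Abelian Cayley Graphs]\label{abel}
For every family $\cF$ of directed graphs and every $\epsilon>0$ there is $\delta>0$ with the following property. If $A$ is a finite Abelian group and $\Cy(A,S)$ can be made $\cF$-free by deleting at most $\delta|A|^2$ edges, then $\Cy(A,S')$ is $\cF$-free for some $S'\subseteq S$ with $|S\setminus S'|\leq\epsilon|A|$.
\end{theorem}

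There is no induced version even in this case. The graph $\Cy(\Z/2m,\{1,\dots,m-1\})$ is $m$ edges away from a tournament, and no tournament is invariant under $x\mapsto x+m$. We do not decide whether Theorem \ref{abel} extends to $k\geq3$, and we give no explicit dependence of $\delta$ on $\epsilon$.

A symmetry preserving regularity lemma is known for graphs \cite{Sz2}. To prove Theorem \ref{main} we do not look for an invariant regular partition. Instead, each subset of an edge of $F$ gets its own random partition. These partitions have an invariant distribution and depend on each other only locally, so the Lov\'asz local lemma can replace the union bound of \cite{Sz}. This is done in Sections 2 and 3. Section 4 treats Abelian groups, and Section 5 proves Theorem \ref{counter}.

\section{Regular Systems}

We need a counting lemma for large complexes of bounded degree. Lemmas of this kind were proved in \cite{CFKO}, \cite{Ish} and \cite{NORS}. The version below allows a different set for every face and uses Tao's form of regularity \cite{Tao}.

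Let $V$ be a finite set. All powers $V^I$ carry the uniform probability measure $\mu$, and functions on $V^I$ are also viewed as functions on larger powers. The {\bf cut norm} $\|w\|_\square$ of $w:V^I\to\mathbb{R}$ is the maximum of $|\E(w\prod_{v\in I}\phi_v)|$ over all $\phi_v:V^{I\setminus v}\to[0,1]$. It is attained at indicator functions.

A {\bf complex} $\cK$ is a finite family of nonempty sets of size at most $k$, called faces, which is closed under taking nonempty subsets. We assume that each face meets at most $\Lambda$ faces. The proper nonempty subsets of $I$ form the complex $\partial I$. A {\bf system} is a choice of sets $A_I\subseteq V^I$ for $I\in\cK$. For a subcomplex $\cL$ put $1_\cL=\prod_{I\in\cL}1_{A_I}$ and $m(\cL)=\E 1_\cL$. Given $0<\delta_1\leq\dots\leq\delta_k\leq1$ define
\begin{equation}\label{par}
\eta_{k+1}=1,\quad \eta_j=(\delta_j/4)^{\Lambda+2}\eta_{j+1},\quad
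\theta_j=\delta_j^2\eta_{j+1}/8,\quad \gamma=\theta_1(\delta_1/2)^\Lambda.
\end{equation}
Note that $\eta_j$ depends only on $\Lambda$ and $\delta_j,\dots,\delta_k$.

\begin{definition}
A system is $(\delta',\eta',\gamma')$-regular at a face $I$ if for some $d_I\in[\delta',1]$ we can write
$$(1_{A_I}-d_I)1_{\partial I}=b_I+w_I,\qquad |b_I|\leq1,\quad \|b_I\|_1\leq\eta' m(\partial I),\quad \|w_I\|_\square\leq\gamma'.$$
At a vertex $v$ we always take $d_v=\mu(A_v)$ and $b_v=0$, so the condition says that $\mu(A_v)\geq\delta'$. The system is regular if it is $(\delta_{|I|},\eta_{|I|},\gamma)$-regular at every face $I$.
\end{definition}

\begin{lemma}[Counting Lemma]\label{count}
A regular system satisfies
$$2^{-|\cK|}\prod_{I\in\cK}d_I\leq m(\cK)\leq2^{|\cK|}\prod_{I\in\cK}d_I.$$
\end{lemma}

\begin{proof}
Let $I$ be a maximal face of a subcomplex $\cL$, let $j=|I|$ and $\cL^-=\cL\setminus\{I\}$. We show by induction on $|\cL|$ that
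\begin{equation}\label{step}
|\E(\phi\,(1_{A_I}-d_I)1_{\cL^-})|\leq2\theta_jm(\cL^-)
\end{equation}
for every $[0,1]$ valued $\phi$ that is independent of at least one variable in $I$. As $2\theta_j\leq d_I/2$, the case $\phi=1$ gives
\begin{equation}\label{ratio}
d_I/2\leq m(\cL)/m(\cL^-)\leq2d_I,
\end{equation}
which implies the lemma. Whenever we add faces to a complex below, we do so in order of increasing size. Each face is then maximal when it is added.

Let $\cL^\circ$ consist of the faces of $\cL$ disjoint from $I$. By (\ref{ratio}) for smaller complexes, $m(\cL^-)\geq(\delta_1/2)^\Lambda m(\cL^\circ)$. No face of $\cL^-$ contains $I$, so fixing the variables outside $I$ gives
$$|\E(\phi\,w_I1_{\cL^-})|\leq\gamma m(\cL^\circ)\leq\theta_jm(\cL^-).$$

To treat $b_I$, start from $\cM_0=\cL^\circ\cup\partial I$. Form $\cM_1,\dots,\cM_s$ by adding the faces $J_1,\dots,J_s$ of $\cL$ that have size less than $j$, meet $I$ and are not contained in $I$. Put $a_i=\E(|b_I|1_{\cM_i})/m(\cM_i)$. By independence $a_0\leq\eta_j$. The function $|b_I|$ is independent of some variable in $J_i$. So, with $l=|J_i|$, (\ref{step}) and (\ref{ratio}) give
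$$a_i\leq2a_{i-1}+4\theta_l/\delta_l\leq2a_{i-1}+\eta_j.$$
Hence $a_s\leq2^{\Lambda+1}\eta_j$. All faces in $\cL^-\setminus\cM_s$ meet $I$ and have size at least $j$. Therefore
$$\E(|b_I|1_{\cL^-})\leq a_sm(\cM_s)\leq2^{\Lambda+1}\eta_j(2/\delta_j)^\Lambda m(\cL^-)=\theta_jm(\cL^-).$$
The two estimates together give (\ref{step}).
\end{proof}

\begin{lemma}[Shrinking Lemma]\label{shrink}
Let $0<\rho\leq1$ and $\kappa=\rho^k4^{-2^k}$. Suppose that $\mu(A_v)\geq\delta_1/\rho$ at all vertices, and that the system is $(\delta_j,\kappa\eta_j,\gamma/2)$-regular at all faces of size $j\geq2$. Let $A'_I\subseteq A_I$ satisfy $\mu(A'_v)\geq\rho\mu(A_v)$ at vertices, $A'_I=A_I$ for $1<|I|<k$, and $\mu(A_I\setminus A'_I)\leq\gamma/2$ for $|I|=k$. Then $(A'_I)$ is regular.
\end{lemma}

\begin{proof}
Primes refer to the new system. It is regular at vertices, and for $|I|\geq2$ we keep $d'_I=d_I$. By induction on $|I|$ both systems are regular on $\partial I$, so Lemma \ref{count} gives $\kappa m(\partial I)\leq m'(\partial I)$. We may therefore take $b'_I=b_I1'_{\partial I}$ and $w'_I=(w_I-1_{A_I\setminus A'_I})1'_{\partial I}$.
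\end{proof}

\section{Random Partitions}

In this section we prove Theorem \ref{main}. Write $V=V(G)$. For $F$ with degrees at most $\Delta$, let $\cK$ be the complex of nonempty subsets of its edges. We can take $\Lambda=k2^k\Delta$. The {\bf type} of an edge $f$ is the isomorphism class of the uncolored hypergraph formed by the edges meeting $f$, rooted at $f$. There is a finite number $N$ of possible types. Put
$$\rho=\frac1{2r},\qquad \kappa=\rho^k4^{-2^k},\qquad p=\frac{1}{4(r^k+k)(k\Delta)^2},\qquad \beta=\frac{\epsilon p}{\ell N2^k},$$
where we may assume $\epsilon<1$.

For a partition $P$ let $P(x)$ be the class of $x$. The {\bf energy} of $P$ relative to a partition $Q$ is $\cE(P|Q)=\sum_{A\in P}\|\E(1_A|Q)\|_2^2$. It lies in $[0,1]$ and does not decrease when $Q$ is refined. An {\bf $m$-frame} on $I$ consists of a partition of $V^{I\setminus v}$ into at most $m$ classes for each $v\in I$. A frame generates a partition $Q$ of $V^I$. Let $e(P,m)$ be the maximum of $\cE(P|Q)$ over all $m$-frames.

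\medskip
\noindent{\bf Step 1. The partitions.}
Given numbers $m_k,\dots,m_2$ we define a random partition $P_I$ of $V^I$ for each $I\in\cK$, starting with the largest faces. If $|I|=k$, then $P_I$ separates the maps $I\to V$ that send all edges of $F$ on $I$ into $G$ from the other maps. Once $P_I$ is defined, with $|I|=j\geq2$, the face $I$ chooses uniformly at random one of the $m_j$-frames attaining $e(P_I,m_j)$. It does so using its own independent random variable $\omega_I$. For $|J|=j-1$, let $P_J$ be the common refinement of the partitions of $V^J$ in the frames chosen by the faces $I\supset J$ of size $j$.

Thus $P_I$ has at most $M_{|I|}$ classes, where $M_k=2$ and $M_{j-1}=m_j^\Lambda$. It depends only on the variables $\omega_J$ with $J\supsetneq I$. For a given $G$, the joint law of $(P_I)_{I\subseteq f}$ is determined by the type of $f$.

\medskip
\noindent{\bf Step 2. The parameters.}
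Suppose that the theorem fails, and let $G_i$ be a counterexample for $\delta=1/i$. For $j=k,\dots,2$ in turn, put $\delta_j=\beta/(2M_j)$, define $\eta_j$ by (\ref{par}), and choose $m_j$ as follows. Pass to a subsequence on which $\E e(P_I,m)$ converges for every $m$, every type and every $j$-element subset $I$ of its root. The limits are bounded and nondecreasing in $m$. Choose $m_j\geq M_j$ so that, for each type and each $I$, the limit at $m_j$ is within $\beta(\kappa\eta_j)^2/4$ of the supremum over $m$. After this, put
$$\lambda=\frac{\beta}{3M_1},\qquad s_0=\frac{p(\lambda\rho)^2}{kN},\qquad T=\Big\lceil\frac3{\beta s_0^2}\Big\rceil,\qquad \delta_1=\frac{\beta\rho}{3M_1^T}.$$
Define $\gamma$ by (\ref{par}), and let
$$m^*=M_1^{T2^k}2^{\lceil4/\gamma^2\rceil},\qquad \delta=\min\{(\delta_1/2)^{2^k},\gamma/(2\Delta)\}.$$
Fix $G=G_i$ in the final subsequence, with $i$ so large that $1/i<\delta$ and
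\begin{equation}\label{energy}
\E\big(e(P_I,m^*)-e(P_I,m_j)\big)\leq\beta(\kappa\eta_j)^2/2
\end{equation}
for all $F$ and all faces $I$ of size $j\geq2$. These are only finitely many conditions. We will show that $G$ satisfies the theorem with this $\delta$, which is a contradiction.

\medskip
\noindent{\bf Step 3. A second partition at each vertex.}
This step is needed for the colors. It is a form of the correlation rounding argument, see \cite{RT}. Let $\cD$ be the law of $P_v$ when $v$ is a uniformly chosen vertex of the root of a uniformly chosen type. For every $F$ and $v$, the law of $P_v$ is at most $kN\cD$. For nonempty $C\subseteq V$ let $\mu_C$ be the uniform measure on $C$, put $u_B=1_B-\mu_C(B)\in L^2(\mu_C)$, and define $s(C)\geq0$ by
$$s(C)^2=\E_{P,P'}\sum_{B\in P,\,B'\in P'}\langle u_B,u_{B'}\rangle^2,$$
where $P,P'$ are independent with law $\cD$. Then $s(C)$ is the Hilbert--Schmidt norm of $\E_P\sum_{B\in P}u_B\otimes u_B$. So for every $Z\subseteq V$ we have
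\begin{equation}\label{cov}
\E_P\sum_{B\in P}\big(\mu_C(Z\cap B)-\mu_C(Z)\mu_C(B)\big)^2\leq s(C).
\end{equation}
We also have $\sum_{B'}\langle u_B,u_{B'}\rangle^2=\sum_{B'}\langle u_B,1_{B'}\rangle^2\leq\|\E(u_B|P')\|^2$ in $L^2(\mu_C)$. Averaging over the classes $C$ of any partition $R$ gives
$$\E_x\,s(R(x))^2\leq\E_{P,P'}\big(\cE(P|R\vee P')-\cE(P|R)\big).$$
Let $R$ be the common refinement of $h$ independent samples from $\cD$. The expectations of the right side for $h=0,\dots,T-1$ form a telescoping sum which is at most $1$. Fix $h<T$ with
\begin{equation}\label{pin}
\E_{R,x}\,s(R(x))^2\leq1/T.
\end{equation}
Each vertex $v$ of $F$ receives its own copy $R_v$ of $R$, independent of everything else.

\medskip
\noindent{\bf Step 4. The removed set.}
Let $f$ be an edge of $F$ and $x\in V^f$. For $I\subseteq f$ define
\begin{equation}\label{cells}
A_I=P_I(x_I)\quad(|I|\geq2),\qquad C_v=R_v(x_v),\qquad A_v=P_v(x_v)\cap C_v.
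\end{equation}
Call $x$ {\bf good} if this system is $(\delta_j,\kappa\eta_j,\gamma/2)$-regular at every $I\subseteq f$ of size $j\geq2$, and if every $v\in f$ satisfies
$$\mu(A_v)\geq\delta_1/\rho,\qquad \mu_{C_v}(A_v)\geq\lambda,\qquad s(C_v)\leq s_0.$$
We claim that, for each $I\subseteq f$, the set of $x$ that fail at $I$ has expected measure at most $\beta$. At a vertex each of the three conditions contributes at most $\beta/3$. For the first two this follows by counting classes, and for the third it follows from (\ref{pin}).

Let $|I|=j\geq2$. The partitions $P_J$ with $J\in\partial I$ and $R_v$ with $v\in I$ generate a partition $\cB$ of $V^I$. It comes from an $M_1^{T2^k}$-frame refining the frame chosen by $I$. We refine it further as in the Frieze--Kannan lemma \cite{FK}. If some $A\in P_I$ has $\|1_A-\E(1_A|\cB')\|_\square>\gamma/2$ for the current partition $\cB'$, we split the partitions of the frame by the sets witnessing this. The energy grows by more than $\gamma^2/4$ each time. So we reach a partition $\cB^*$, coming from an $m^*$-frame, with $\|1_A-\E(1_A|\cB^*)\|_\square\leq\gamma/2$ for all $A\in P_I$. The functions $g_A=\E(1_A|\cB^*)-\E(1_A|\cB)$ satisfy
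$$\sum_{A\in P_I}\|g_A\|_2^2=\cE(P_I|\cB^*)-\cE(P_I|\cB)\leq e(P_I,m^*)-e(P_I,m_j).$$
Given $x$, let $A=P_I(x_I)$ and $B=\cB(x_I)$, so that $1_{\partial I}=1_B$. Take
$$d_I=\mu(A\cap B)/\mu(B),\qquad b_I=g_A1_B,\qquad w_I=(1_A-\E(1_A|\cB^*))1_B.$$
Then $|b_I|\leq1$ and $\|w_I\|_\square\leq\gamma/2$. The points with $d_I<\delta_j$ have measure at most $M_j\delta_j=\beta/2$. If $\|b_I\|_1>\kappa\eta_j\mu(B)$, then the average of $\sum_Ag_A^2$ on $B$ exceeds $(\kappa\eta_j)^2$. By (\ref{energy}) such classes $B$ have expected total measure at most $\beta/2$. This proves the claim.

Identify $V^f$ with $V^k$. Let $S$ consist of the edges of $G$ whose $k$-tuple, for some type, fails to be good with probability more than $p$. By Markov's inequality
$$|S|\leq\ell N2^k\beta p^{-1}|V|^k=\epsilon|V|^k.$$
An automorphism of $G$ fixes each $P_I$ with $|I|=k$ and carries optimal frames to optimal frames. It therefore preserves the joint law of all the partitions, including the $R_v$. Goodness is unchanged if the automorphism is applied both to $x$ and to the partitions. Hence $S$ is $\Aut(G)$ invariant.

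\medskip
\noindent{\bf Step 5. The local lemma.}
Let $c$ be an $r$-coloring of $V$. For each $y\in V$ there is a color which, with probability at least $1/r$ over $R$, occupies at least a $1/r$ fraction of $R(y)$. Let $c'(y)$ be such a color.

Let $x:V(F)\to V$ be a homomorphism to $(G\setminus S,c')$, and put $Z_v=c^{-1}(c'(x_v))$. Choose the random partitions for $F$ and use the notation (\ref{cells}), but condition each $R_v$ on the event $\mu_{C_v}(Z_v)\geq1/r$. The variables $\omega_I$ and $R_v$ remain independent. Call an edge $f$ bad if $x_f$ is not good, or if for some $v\in f$
\begin{equation}\label{colorbad}
s(C_v)\leq s_0\quad\text{and}\quad|\mu_{C_v}(Z_v\cap A_v)-\mu_{C_v}(Z_v)\mu_{C_v}(A_v)|>\lambda\rho.
\end{equation}
The image of $f$ is not in $S$, and only $k$ of the conditionings affect $x_f$. So the first alternative has probability at most $r^kp$. Given $R_v$, inequality (\ref{cov}) bounds the probability of (\ref{colorbad}) by $kNs_0/(\lambda\rho)^2=p$. Thus $f$ is bad with probability at most $1/(4(k\Delta)^2)$.

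This event depends only on variables attached to faces meeting $f$, so it shares variables with the events of at most $(k\Delta)^2$ other edges. The local lemma \cite{EL} says that events of probability at most $1/(4d)$, each sharing variables with at most $d$ others, can all be avoided. So we can fix partitions for which no edge is bad.

The sets (\ref{cells}) now form a system on $\cK$ as in Lemma \ref{shrink}. Put $A'_v=A_v\cap Z_v$. Then
$$\mu_{C_v}(A'_v)\geq\mu_{C_v}(A_v)/r-\lambda\rho\geq\rho\mu_{C_v}(A_v).$$
For $|I|=k$, the set $A_I$ consists of the maps sending all edges of $F$ on $I$ into $G$. Let $A'_I$ consist of those sending them into $G_0$. Then $\mu(A_I\setminus A'_I)\leq\Delta\delta\leq\gamma/2$. Keep the other sets unchanged. Every map counted by $m'(\cK)$ is a homomorphism from $F$ to $(G_0,c)$. Since $|\cK|\leq2^k|F|$, Lemmas \ref{shrink} and \ref{count} give
$$t(F,(G_0,c))\geq m'(\cK)\geq(\delta_1/2)^{|\cK|}\geq\delta^{|F|}.$$
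This completes the proof of Theorem \ref{main}.\qed

\section{Cayley Graphs and Hypergraphs of Abelian Groups}

\noindent{\bf Example 2.} Let $t\geq3$ and let $S_1,\dots,S_t$ be subsets of a finite Abelian group $A$. Consider variables divided into $t$ classes. A {\bf condition of type $i$} picks one variable $a_j$ from each class $j\neq i$ and requires $\sum_{j\neq i}(j-i)a_j\in S_i$. Following \cite{Sz}, where the idea is credited to Solymosi, let $G$ be the $(t-1)$-uniform hypergraph on $A\times\{1,\dots,t\}$ whose edges of label $i$ are the tuples $((a_j,j))_{j\neq i}$ satisfying this condition.

Translating the $j$-th class by $h_j$ gives an automorphism whenever $\sum h_j=\sum jh_j=0$. The orbits of these automorphisms on edges of label $i$ have size $|A|^{t-2}$ and correspond to the elements of $S_i$. A system of conditions is a hypergraph $F$, and its solutions are the homomorphisms from $F$ to $G$. Applying Theorem \ref{main} with $r=1$ and $\epsilon/t^{t-1}$ we obtain the following.

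\begin{theorem}[Uniform Diagonal Szemer\'edi Theorem]
For all $t\geq3$, $\Delta$ and $\epsilon>0$ there is $\delta>0$ with the following property. From any sets $S_1,\dots,S_t\subseteq A$ one can delete at most $\epsilon|A|$ elements each so that every system of $m$ conditions, in which no variable occurs more than $\Delta$ times, either has no solution for the new sets or was satisfied by at least a $\delta^m$ fraction of all assignments.
\end{theorem}

With one variable in each class the $t$ sums form an arithmetic progression, and we recover the Diagonal Szemer\'edi Theorem of \cite{Sz}.

\bigskip

We turn to Theorem \ref{abel}, for which we use the limit of a sequence of functions on Abelian groups (see \cite{Sz3}). Suppose that $(A_i,S_i)$ is a counterexample for $\delta=1/i$. Then $|A_i|^2\geq i$. Let $(A,S)$ be the ultraproduct along a nonprincipal ultrafilter, with Loeb measure $\mu$. By Parseval's identity there is a countably infinite group $X$ of internal characters $A\to\T=\mathbb{R}/\Z$ containing all those at which the Fourier coefficient of $1_S$ is not infinitesimal. Let $K$ be the compact dual of $X$. Evaluation gives a homomorphism $\pi:A\to K$ which takes $\mu$ to the Haar measure, also denoted by $\mu$. Define $f:K\to[0,1]$ by $f\circ\pi=\E(1_S|\pi)$. For every directed graph $F$,
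\begin{equation}\label{limit}
\lim t(F,\Cy(A_i,S_i))=\int\prod_{(u,v)\in F}f(z_u-z_v)\,dz.
\end{equation}
To see this, approximate $f$ in $L^2$ by a $[0,1]$ valued trigonometric polynomial, and use that the cut norm of a kernel $w(y-x)$ is at most $\max|\hat w|$. For $F\in\cF$ the limit (\ref{limit}) is zero.

\begin{lemma}[Rounding Lemma]\label{round}
Let $\pi_1:K\to\T^d$ be a continuous homomorphism, $U$ a neighborhood of $0$ in $K$, and $\tau>0$. There is a map $\sigma:A\to K$ with finite image and internal fibers such that $\pi_1\sigma$ is uniformly within $\tau$ of $\pi_1\pi$, and the defect $\sigma(y)-\sigma(x)-\sigma(y-x)$ takes at most $8^d$ values, all in $U$.
\end{lemma}

\begin{proof}
A large enough finitely generated subgroup of $X$ gives a surjection $\pi_2:K\to\T^a\times\Phi$, with $\Phi$ finite, such that $\pi_1$ factors through $\pi_2$ and $U$ contains the preimage of a neighborhood of $0$. The map $\pi_2\pi$ is the standard part of an internal homomorphism $(\chi,\phi)$, and $\pi_1\pi$ is the standard part of $L\chi+\psi\phi$, where $L$ is an integer matrix and $\psi:\Phi\to\T^d$ is a homomorphism. After a change of coordinates in $\T^a$, only the first $d'\leq d$ columns of $L$ are nonzero.

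In each $A_i$ take a basis of elements of prime power order, listed by increasing order. If the $\phi$-image of a basis element lies in the group generated by the images of the earlier ones for the same prime, subtract the corresponding combination from it. We get a basis in which at most $\log_2|\Phi|$ elements have nonzero image. Hence $A=A^0\oplus A^1\oplus A^2$ internally, where $A^0$ is finite, $\phi(A^2)=0$, and $A^1$ is a finite sum of cyclic groups of orders $q^\nu$, with $q$ a prime dividing $|\Phi|$ and $\nu$ infinite. Write $x=x'+x''$ with $x'\in A^0$ and $x''\in A^1\oplus A^2$.

Let $E$ be the exponent of $\Phi$, and let $q^e$ be the $q$-part of $E$. On the $q$-part of $A^1$ the map $\phi$ factors through a quotient $(\Z/q^e)^b$. By column operations this quotient has a basis on which $\psi\phi$ is nonzero at most $d$ times. Combining the primes, we find internal homomorphisms $u_l:A^1\oplus A^2\to\Z/E$ and elements $h_l\in\Phi$ with $\psi\phi(x'')=\sum_{l=1}^du_l(x'')\psi(h_l)$.

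Let $n$ be a large standard integer and let $e_l$ be the coordinate vectors of $\mathbb{R}^a$. Choose $g_l,g'_l\in K$ with $\pi_2(g_l)=(e_l/n,0)$ and $\pi_2(g'_l)=(0,h_l)$. Representing $\chi_l$ in $[0,1)$ and $u_l$ in $\{0,\dots,E-1\}$, put
$$\sigma(x)=\pi(x')+\sum_{l=1}^{d'}\lfloor n\chi_l(x'')\rfloor g_l+\sum_{l=1}^du_l(x'')g'_l.$$
Then $\pi_1\sigma\to\pi_1\pi$ uniformly as $n\to\infty$. Every defect has the form $\sum a_lg_l+\sum a'_lg'_l$ with $a_l\in\{0,1,-n,1-n\}$ and $a'_l\in\{0,-E\}$. There are at most $8^d$ of these, and their $\pi_2$-images tend to $0$ as $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{abel}]
Let $D=\{f>0\}$. For a neighborhood $W$ of $0$ put $g_W(z)=\Pr(z+\alpha-\alpha'\in D)$, where $\alpha,\alpha'$ are independent and uniform in $W$. As $W$ shrinks, $g_W\to1_D$ in $L^1$. After removing a null set from $D$ we may assume that $g_W\to1$ everywhere on $D$ along some sequence of neighborhoods. If $F$ has a homomorphism to $\Cy(K,D)$, where loops are allowed, then perturbing its values independently by elements of $W$ shows that (\ref{limit}) is positive. So no member of $\cF$ maps to $\Cy(K,D)$.

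As $K$ is infinite, $0$ has neighborhoods of arbitrarily small measure. Rounding finitely many characters, we get an internal partition $c:A\to\{1,\dots,m\}$, with $m$ finite, such that all differences within a class lie in an internal set $B$ with $\mu(B)\leq\epsilon/4$. Put $\epsilon'=\epsilon/(6m^2)$. Choose a continuous homomorphism $\pi_1:K\to\T^d$ and the preimage $W$ of a ball about $0$ so that $\|g_W-1_D\|_1\leq\epsilon'$. Then choose $U$ so that
$$\mu(D\setminus(D-u))\leq8^{-d}\epsilon'\mu(W)\qquad(u\in U).$$
Since $g_W$ is a continuous function of $\pi_1(z)$, Lemma \ref{round} gives a map $\sigma$ with $|g_W\sigma-g_W\pi|\leq\epsilon'$ and with at most $8^d$ defects, all in $U$.

Take $\alpha_1,\dots,\alpha_m$ independent and uniform in $W$. Call $s\in A$ safe if $\sigma(s)+u+\alpha_a-\alpha_b\in D$ for all defects $u$ and all $a\neq b$. The law of $\alpha_a-\alpha_b$ has density at most $1/\mu(W)$. So $s$ is unsafe with probability at most $m^2(1-g_W(\pi s)+2\epsilon')$. The integral of this over $S$ is at most $3m^2\epsilon'=\epsilon/2$. Fix the $\alpha_a$ so that the unsafe elements of $S$ have measure at most $\epsilon/2$, and let $S'$ be the internal set of safe elements of $S\setminus B$.

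Now $\mu(S\setminus S')<\epsilon$, and $x\mapsto\sigma(x)+\alpha_{c(x)}$ is a homomorphism with internal fibers from $\Cy(A,S')$ to a finite subgraph of $\Cy(K,D)$. By \L o\'s's theorem $\Cy(A_i,S'_i)$ maps to the same finite graph for almost all $i$. It is therefore $\cF$-free, a contradiction.
\end{proof}

\section{Unbounded Degrees}

In this section we prove Theorem \ref{counter}. Let $Q_j={\rm SL}_2(\Z/3^{j^2})$, a group of order $24\cdot27^{j^2-1}$, with uniform measure $\mu$. The reduction of a matrix $g$ to $Q_j$ is denoted by $g_j$. For a function $f$ on $Q_j$ let $\bar f$ be its average over the fibers of $Q_j\to Q_{j-1}$. The first lemma is the multiplicity argument of Sarnak and Xue \cite{SX} and Gowers \cite{Gow2}, which was applied to such groups by Bourgain and Gamburd \cite{BG}.

\begin{lemma}[Mixing Lemma]\label{mix}
Let $j\geq2$. Suppose that $f,g\geq0$ on $Q_j$ have mean at most $1$ and satisfy $\bar f,\bar g\leq C$. Then for every $B\subseteq Q_j$
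$$\E_{y,x}f(y)g(x)1_B(yx^{-1})\leq C\mu(B)+27^{2j}3^{-(j-1)^2/2}C.$$
\end{lemma}

\begin{proof}
Put $m=(j-1)^2$ and $u=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. The conjugates of $u-1$ span $\mathfrak{sl}_2(\mathbb{F}_3)$, so the conjugates of $u^{3^m}$ generate the kernel of $Q_j\to Q_{j-1}$, one congruence layer at a time. Hence, in a representation that is nontrivial on this kernel, $u$ has an eigenvalue of order at least $3^{m+1}$. Since $u$ is conjugate to $u^{a^2}$ for all units $a$, the dimension is at least $3^m$. By Plancherel's formula, replacing $f,g$ by $\bar f,\bar g$ changes the left side by at most $3^{-m/2}\|f\|_2\|g\|_2$. After the replacement it is at most $C\mu(B)$. Finally $\|f\|_2^2\leq\|f\|_\infty\leq27^{2j}C$, and likewise for $g$.
\end{proof}

Let $j_0$ be a sufficiently large absolute constant.

\begin{lemma}[Hitting Lemma]\label{hit}
Let $j>j_0$, $s=j^{10}$ and $w=j^7$. There is $R_j\subseteq Q_j$ with the following properties.
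\begin{enumerate}
\item It has density at most $4/j^2$ both in $Q_j$ and in the kernel of $Q_j\to Q_{j_0}$.
\item Let $(y_{al})$ and $(x_{bl})$ be $s\times w$ arrays whose entries are elements of $Q_j$ or blanks, and let $E$ be a set of pairs $(a,b)$. If the quotients $y_{al}x_{bl}^{-1}$ with $(a,b)\in E$ and both entries present avoid $R_j$, then they take at most $2s^2j^2$ values.
\end{enumerate}
\end{lemma}

\begin{proof}
Include each element independently with probability $j^{-2}$. Each density bound fails with probability at most $1/4$. There are at most $2^{s^2}(|Q_j|+1)^{2sw}\leq(2e)^{s^2}$ choices of $E$ and the arrays. A given set of more than $2s^2j^2$ values is missed with probability at most $e^{-2s^2}$. So the second property fails with probability less than $1/2$.
\end{proof}

\noindent{\bf The construction.}
Let $q=|Q_{j_0}|$. Choose a symmetric set $E_0\subseteq Q_{j_0}$ with $1\in E_0$ and $q/4\leq|E_0|\leq q/3$. For $n\geq j_0$ put
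$$D_n=\{g\in Q_n:\ g_{j_0}\in E_0,\ g_j\notin R_j\cup R_j^{-1}\text{ for }j_0<j\leq n\}.$$
Let $\Cy(Z,\Sigma)$ be a triangle-free Cayley graph of an elementary Abelian $2$-group $Z$ with chromatic number more than $q$. To get one, take any triangle-free graph of chromatic number more than $q$, use its vertices as a basis of $Z$, and let $\Sigma$ consist of the sums of adjacent vertices.

Define the Cayley graph $G_n$ on $Q_n\times Z$ by joining $(y,z)$ and $(x,z')$ if
$$z=z'\text{ and }y_{j_0}\neq x_{j_0},\qquad\text{or}\qquad z-z'\in\Sigma\text{ and }yx^{-1}\in D_n.$$
Reduction is a homomorphism $G_{n+1}\to G_n$. Let $\cF$ consist of the graphs which, for some $J$, have no homomorphism to $G_J$. A graph is $\cF$-free exactly when it maps to every $G_J$.

\begin{proof}[Proof of Theorem \ref{counter}]
For each vertex $(y,z)$ of $G_n$ choose an independent uniform lift $\tilde y$ of $y$ to the $3$-adic group ${\rm SL}_2(\Z_3)$. Delete an edge of the second kind if $(\tilde y\tilde x^{-1})_j\in R_j\cup R_j^{-1}$ for some $j>n$. The remaining graph maps to every $G_J$. The expected number of deleted edges is at most $\sum_{j>n}8j^{-2}|V(G_n)|^2\leq8|V(G_n)|^2/n$. This proves the first assertion.

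Let $\epsilon=1/(20q^2|Z|)$. Suppose that an $\cF$-free graph $G'$ arises from $G_n$ by deleting a set of at most $\epsilon|V(G_n)|^2$ edges which is invariant under right translations. Each vertex loses at most $|Q_n|/(10q^2)$ neighbors. Take $J$ very large compared with $n$, and a homomorphism $\sigma:G'\to G_J$. Let $\bar\sigma:G'\to G_{j_0}$ be its reduction.

Call the sets with fixed $z$ layers, and the sets with fixed $(y_{j_0},z)$ blocks. A clique of $G_{j_0}$ meeting two layers meets no third one and has at most $2|E_0|<q$ vertices. So the $q$-cliques of $G_{j_0}$ are its layers. Given two vertices in one block of $G'$, we can greedily find a $(q-1)$-clique of common neighbors in the other blocks of their layer. It follows that $\bar\sigma$ is constant on blocks and maps the blocks of each layer bijectively onto a layer.

The set $D_n$ contains at least half of the kernel of $Q_n\to Q_{j_0}$. So $G'$ has an edge between the blocks $(1,z)$ and $(1,z')$ whenever $z-z'\in\Sigma$. If all such pairs of layers had the same image layer, then $\bar\sigma$ would give a proper $q$-coloring of $\Cy(Z,\Sigma)$. Hence we can fix $z,z'$ with $z-z'\in\Sigma$ whose layers have different images. Let $\xi(y),\zeta(x)\in Q_J$ be the first coordinates of $\sigma(y,z)$ and $\sigma(x,z')$. Then $\xi_{j_0}$ and $\zeta_{j_0}$ are uniformly distributed. By invariance, the edges of $G'$ between these two layers are given by $yx^{-1}\in D'$, where $\mu(D')\geq1/4-8/j_0-1/(10q^2)\geq1/5$. We have
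\begin{equation}\label{avoid}
yx^{-1}\in D'\quad\Longrightarrow\quad\xi(y)\zeta(x)^{-1}\in D_J.
\end{equation}

Put $C_j=\prod_{j_0<i\leq j}i^7\leq j^{7j}$. We claim that for $j_0\leq j\leq J$ there are sets $Y_j,X_j\subseteq Q_n$ of measure at least $1-\sum_{j_0<i\leq j}i^{-2}\geq9/10$ such that
\begin{equation}\label{flat}
\mu(Y_j\cap\xi_j^{-1}(h)),\ \ \mu(X_j\cap\zeta_j^{-1}(h))\ \leq\ C_j/|Q_j|\qquad(h\in Q_j).
\end{equation}
For $j=J$ this gives $1/|Q_n|\leq J^{7J}/|Q_J|$, which is the desired contradiction.

The claim holds for $j_0$ with $Y_{j_0}=X_{j_0}=Q_n$. Assume it for $j-1$. The functions
$$f(h)=|Q_j|\,\mu(Y_{j-1}\cap\xi_j^{-1}(h)),\qquad g(h)=|Q_j|\,\mu(X_{j-1}\cap\zeta_j^{-1}(h))$$
satisfy the hypothesis of Lemma \ref{mix} with $C=C_{j-1}$. Let $B=\{f>C_j\}$, so that $\mu(B)\leq1/C_j$. Put $Y=Y_{j-1}\cap\xi_j^{-1}(B)$ and $X=X_{j-1}$. It is enough to show that $\mu(Y)\leq j^{-2}$. We can then take $Y_j=Y_{j-1}\setminus Y$, and $X_j$ is obtained symmetrically.

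Suppose that $\mu(Y)>j^{-2}$. With $s,w$ as in Lemma \ref{hit}, choose independent uniform elements $u_a,v_b,h_l\in Q_n$ for $a,b\leq s$ and $l\leq w$. Call $(a,b,l)$ active if
$$u_av_b^{-1}\in D',\qquad u_ah_l\in Y,\qquad v_bh_l\in X,$$
and let its value be $\xi_j(u_ah_l)\zeta_j(v_bh_l)^{-1}$. Each triple is active with probability at least $\mu(Y)(1/5-1/10)\geq1/(10j^2)$. By (\ref{avoid}) and Lemma \ref{hit}, the active triples have at most $2s^2j^2$ distinct values. By the Cauchy--Schwarz inequality, the expected number of ordered pairs of active triples with equal values is at least $s^2w^2/(200j^6)$.

Pairs of identical triples contribute at most $s^2w$. Pairs with $a\neq a'$ or $b\neq b'$ contribute at most $s^4w^2C_{j-1}/|Q_{j-1}|$, as we see by fixing everything except $u_a$, or except $v_b$, and using (\ref{flat}) for $j-1$. So the probability $P$ that $(1,1,1)$ and $(1,1,2)$ are active and have equal values satisfies
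$$P\geq\frac1{200j^6}-\frac1w-\frac{s^2C_{j-1}}{|Q_{j-1}|}\geq\frac1{400j^6}.$$
On the other hand $y=u_1h_1$, $x=v_1h_1$ and $x'=v_1h_2$ are independent and uniform. The same event implies
$$y\in Y_{j-1},\qquad x\in X_{j-1},\qquad \xi_j(y)\zeta_j(x)^{-1}\in B\zeta_j(x')^{-1}.$$
Applying Lemma \ref{mix} for each fixed $x'$ we get
$$P\leq C_{j-1}/C_j+27^{2j}3^{-(j-1)^2/2}C_{j-1}\leq2j^{-7}.$$
Since $j>j_0$ the two bounds contradict each other. This proves the claim.
\end{proof}

The example carries over to every $k>2$. Add $k-2$ new vertex classes of size $|V(G_n)|$ and extend each edge of $G_n$ by one vertex from each new class in all possible ways. In each $F\in\cF$, extend all edges by the same $k-2$ new vertices. Moreover, attaching a long path to a graph $F\in\cF$ does not change the graphs to which it maps. So the constant $\Delta$ in Corollary \ref{cor} cannot be replaced by any function of $|F|$ that tends to infinity, even if $\delta$ is allowed to depend on $\cF$.

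\end{document}
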